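# Higher-Order Superposition without Fluid Inferences or an Extensionality Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a superposition calculus for extensional clausal higher-order logic that is sound and refutationally complete for Henkin semantics. It has no fluid superposition rule and no extensionality axiom, and it uses only first-order unification. It admits every ground-total simplification order and every selection function. On first-order input it is exactly first-order superposition. We also answer a question of Bentkamp et al.: their λ-superposition calculus becomes incomplete if its restriction on literal selection is dropped.

## 1. Previous and new results

Bentkamp, Blanchette, Tourret, Vukmirović and Waldmann [1] proved λ-superposition refutationally complete for clausal higher-order logic. Their theorem uses three explosive ingredients:

1. complete sets of higher-order unifiers, even for flex–flex pairs;
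2. the extensionality axiom, which generates higher-order clauses even from first-order problems;
3. the rule FluidSup, which rewrites at an unknown position below an applied variable.

It also restricts literal selection, and they ask whether this restriction is necessary.

The extension to Booleans [2] keeps all three ingredients. Combinatory superposition [3] avoids the first, but narrows with combinator axioms, superposes below variable heads, and needs an axiom for extensionality.

The strongest result I know is the optimistic calculus of Bentkamp, Blanchette, Hetzenberger and Waldmann [4]. They identify the same three ingredients as the most problematic and address the first two, using special term orders [5]. Fluid superposition remains.

Bhayat and Suda [6] suggest that interleaving unification steps with the calculus removes the need for FluidSup. They leave the completeness of their calculus open; a first-order analogue is proved in [7]. Unordered paramodulation is complete without an extensionality axiom [8], but that result has neither ordering restrictions nor a redundancy criterion.

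We remove all three ingredients. Our calculus works on first-order clauses with constraints. An empty clause with constraints is a *conflict*, and it is *solved* if all its constraints are flex–flex.

**Theorem 1.** *Let N be a set of higher-order clauses. For every ground-total simplification order, every selection function and every fair derivation from N in the calculus of Section 3, the set N has no Henkin model if and only if the derivation contains a solved conflict.*

The calculus has the following properties.

- **No fluid inferences.** An equation is never applied below a variable head. It is applied at the root of a variable-headed term only inside a conflict, and only when that term is compared with a nonvariable term.
- **No axioms.** There is no premise-free rule. Every higher-order rule has a conflict as a premise. On first-order input, the calculus is first-order superposition with its usual redundancy elimination.
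- **Finite branching.** All unification is syntactic and first-order. Given premises have finitely many conclusions, up to the choice of new names.
- **No flex–flex enumeration.** Only one rule addresses a flex–flex constraint. It unifies the constraint with a copy that is no longer flex–flex.

**Theorem 2.** *Without its selection restriction, the calculus of [1] is neither statically nor dynamically complete with respect to its redundancy criterion.*

**Scope.** Theorem 1 confirms the suggestion of [6] for a different calculus; it does not settle the completeness of theirs. Polymorphism is covered by taking type instances, and Booleans by axioms (Section 6). Constrained clauses are less useful as simplifiers than the higher-order clauses of [1,4]. I make no claim about performance.

**Ideas used.** Postponed constraints and partial bindings come from Huet [9], and root rewriting from lazy higher-order E-unification [10]. The treatment of conflicts adapts lock resolution [13] and resembles AVATAR [14]. The rule Wake is in the spirit of instance generation [15]. The proof uses the model construction of basic superposition [11,12] and the Takahashi–Prawitz method of possible values, as presented in [16]. Skolem parameters are treated as in [4].

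## 2. Constrained clauses

We use simple types over countably many base types $\iota$. Every type has the form $\bar\tau\to\iota$, short for $\tau_1\to\dots\to\tau_n\to\iota$. It is *functional* if $n\ge1$. The countable signature $\Sigma$ contains, without loss of generality, a constant of each base type.

An input clause is a universally quantified disjunction of equations and disequations between $\Sigma$-terms, taken modulo $\alpha\beta\eta$. A *Henkin model* has nonempty domains $D_\tau$, with $D_{\sigma\to\tau}$ a set of functions from $D_\sigma$ to $D_\tau$. It interprets $\Sigma$ so that every term has a value under every valuation.

### 2.1 Terms

A *head symbol* has a type and a list of parameter types. There are three kinds:

- the constants of $\Sigma$, which have no parameters;
- a *quotation* $q_\iota$ for each base type, of type $\iota$ with one parameter of type $\iota$;
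- Skolem symbols, introduced in Section 2.2.

**First-order terms** are many-sorted, with the types as sorts. They are built from variables and the following function symbols.

- Each head symbol $h:\bar\sigma\to\iota$ other than a quotation forms terms $h(\bar p;\bar t)$ of sort $\iota$. Here $\bar p$ are the parameters and $t_j:\sigma_j$.
- Each functional type $\tau=\bar\tau\to\iota$ has *binding symbols* of result sort $\tau$. They form terms $h_\tau(\bar p;\bar t)$ for each head symbol $h:\bar\sigma\to\iota$, and $i_\tau(\bar t)$ for each $i$ with $\tau_i=\bar\sigma\to\iota$. In both cases $t_j:\bar\tau\to\sigma_j$.

**λ-terms** are simply typed terms modulo $\alpha\beta\eta$. They are built from bound variables, free variables of functional type, and *heads* $h[\bar p]$, where $\bar p$ are first-order terms. Heads behave as constants. Variables in parameters count as free and are never bound. We write $\langle t\rangle$ for $q_\iota[t]$.

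Each first-order term $t$ represents a λ-term $\lfloor t\rfloor$. Put $\lfloor t\rfloor=\langle t\rangle$ at base sorts and $\lfloor y\rfloor=y$ for functional variables. Binding symbols represent imitations and projections:

$$\lfloor h_\tau(\bar p;\bar t)\rfloor=\lambda\bar x.\;h[\bar p]\,(\lfloor t_1\rfloor\,\bar x)\cdots(\lfloor t_m\rfloor\,\bar x),$$

$$\lfloor i_\tau(\bar t)\rfloor=\lambda\bar x.\;x_i\,(\lfloor t_1\rfloor\,\bar x)\cdots(\lfloor t_m\rfloor\,\bar x).$$

All substitutions in the calculus are first-order. A substitution $\theta$ acts on a λ-term by replacing $y$ with $\lfloor y\theta\rfloor$ and $h[\bar p]$ with $h[\bar p\theta]$. By induction, $\lfloor t\rfloor\theta=\lfloor t\theta\rfloor$, so this action respects composition.

A λ-term is *flex* if its normal form is $\lambda\bar x.\,y\,\bar w$ with $y$ free, and *rigid* otherwise. Instances of rigid terms are rigid.

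**Lemma 3.** *Every closed λ-term $u$ of functional type equals $\lfloor c\rfloor$ for a ground first-order term $c$ whose subterms of base sort all occur in parameters of heads of $u$.*

*Proof.* Let $\lambda\bar x.\,a\,u_1\cdots u_m$ be the η-long β-normal form of $u$. Each $\lambda\bar x.u_j$ is closed and functional, and has fewer occurrences of heads and variables. By induction it equals some $\lfloor c_j\rfloor$. Apply the binding symbol for $a$ to the parameters of $a$, if any, and to $\bar c$. ∎

### 2.2 Constraints

A *name* $P$ stands for a λ-term $u_P$, whose free variables are listed as $\bar x_P$. A name is either *marked* or *unmarked*. If $u_P$ has functional type $\tau=\bar\tau\to\iota$, there are Skolem symbols $\mathrm{sk}_{P,i}:\tau_i$. Their parameter types are $\tau$ followed by the types of $\bar x_P$.

We fix infinitely many names of both kinds for every λ-term. This is done in $\omega$ stages, with $\mathrm{sk}_{P,i}$ introduced later than all symbols of $u_P$.

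A *constraint* is a first-order atom $t\Leftarrow P(\bar s)$, with predicate $P$ and arguments $t,\bar s$. It *reads* $t\Leftarrow u$, where $u=u_P\{\bar x_P\mapsto\bar s\}$ has the type of $t$. Its meaning is $t=u$. Constraints are unified as first-order atoms, so unifiable constraints have the same name.

We write $[t\Leftarrow u]$ for $t\Leftarrow P(\bar x_P)$, where $P$ is an unmarked name for $u$. We write $[t\Leftarrow u]^\circ$ if $P$ is marked. Any such name may be chosen. If fresh names are always chosen, constraints with the same name are copies of one original constraint.

A constraint reading $t\Leftarrow u$ is *asleep* (flex–flex) if $t$ is a variable and $u$ is flex. Otherwise it is *awake*. Instances of awake constraints are awake.

A *constrained clause* $C\parallel\Gamma$ consists of a first-order clause $C$, whose literals have base sort, and a finite multiset $\Gamma$ of constraints. It means that $\Gamma$ implies $C$. Clauses are identified up to variable renaming. A *conflict* is a clause $\bot\parallel\Gamma$. It is *solved* if all its constraints are asleep, in particular if $\Gamma$ is empty.

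### 2.3 Translating the input

When a $\Sigma$-term is put into a constraint, each free variable $x$ of base type is written $\langle x\rangle$. An input clause is translated in three steps.

1. Replace each positive literal $s\approx t$ of functional type by $s\,\bar x\approx t\,\bar x$, of base type, with $\bar x$ fresh. This gives an equivalent clause.
2. Replace each negative literal $s\not\approx t$ of functional type by the constraints $[z\Leftarrow s]$ and $[z\Leftarrow t]$, with $z$ fresh.
3. Replace each side $s$ of a remaining literal by its *skeleton* $\hat s$. A variable is its own skeleton. A term $f\,s_1\cdots s_m$ of base type with $f\in\Sigma$ has skeleton $f(\hat s_1,\dots,\hat s_m)$. Any other term $s$ has a fresh variable $z$ as its skeleton, and the constraint $[z\Leftarrow s]$ is added.

First-order clauses are unchanged and receive no constraints.

## 3. The calculus

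The calculus has three parameters:

- a well-founded order $\succ$ on first-order terms that is stable under substitution, compatible with contexts, total on ground terms, and has the subterm property;
- a function selecting any set of negative literals in each constrained clause;
- a well-order on names.

As usual, $s\approx t$ is compared as the multiset $\{s,t\}$, and $s\not\approx t$ as $\{s,s,t,t\}$. Clauses are compared as multisets of literals, ignoring constraints.

A literal is *(strictly) eligible* if it is selected, or if nothing is selected and it is (strictly) maximal after the rule's unifier, if any, is applied. Premises are renamed apart.

### 3.1 First-order rules

These are the standard rules, with constraints carried along. The last premise is the *main* premise, and $\doteq$ stands for $\approx$ or $\not\approx$.

**Sup.** From $D'\lor l\approx r\parallel\Delta$ and $C'\lor s[w]\doteq t\parallel\Gamma$, infer

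$$(D'\lor C'\lor s[r]\doteq t\parallel\Delta,\Gamma)\sigma,\qquad\sigma=\mathrm{mgu}(l,w).$$

Here $w$ is not a variable, $l\sigma\not\preceq r\sigma$, and $s\sigma\not\preceq t\sigma$. The literal $l\approx r$ is strictly eligible. The other literal is eligible, and strictly so if positive. Under $\sigma$, the main premise is not $\preceq$ the other premise.

**ERes.** From $C'\lor s\not\approx t\parallel\Gamma$, with $s\not\approx t$ eligible, infer $(C'\parallel\Gamma)\sigma$ for $\sigma=\mathrm{mgu}(s,t)$.

**EFact.** From $C'\lor s'\approx t'\lor s\approx t\parallel\Gamma$, infer $(C'\lor t\not\approx t'\lor s'\approx t'\parallel\Gamma)\sigma$ for $\sigma=\mathrm{mgu}(s,s')$. Here $s\approx t$ is eligible and $s\sigma\not\preceq t\sigma$.

### 3.2 Conflict rules

A constraint of a conflict is *focused* if it is awake and its name is maximal among the names of the awake constraints. Every unsolved conflict has a focused constraint.

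The first six rules have a premise $K=(\bot\parallel\Gamma,E)$, where $E=(t\Leftarrow P(\bar s))$ is focused and reads $t\Leftarrow u$.

**Unquote.** If $u=\langle t'\rangle$, infer $\bot\parallel\Gamma\sigma$ for $\sigma=\mathrm{mgu}(t,t')$.

**Decompose.** Suppose $u=h[\bar p]\,u_1\cdots u_m$ has base type and $h$ is not a quotation. With $\bar z$ fresh, infer

$$(\bot\parallel\Gamma,[z_1\Leftarrow u_1],\dots,[z_m\Leftarrow u_m])\sigma,\qquad\sigma=\mathrm{mgu}(t,h(\bar p;\bar z)).$$

**Bind.** Suppose $u=y\,\bar w$ has base type $\iota$, where $y:\tau$. As $E$ is awake, $t$ has a top symbol $h$. Infer $K\{y\mapsto b(\bar z)\}$, where $\bar z$ are fresh and $b$ is $h_\tau$, $(q_\iota)_\tau$, or a projection $i_\tau$.

**Narrow.** Suppose $u$ has base type and $P$ is unmarked. From $D'\lor l\approx r\parallel\Delta$ and $K$, infer

$$D'\lor r\not\approx t\parallel\Delta,\Gamma,[l\Leftarrow u]^\circ.$$

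Here $l\approx r$ is strictly eligible and $l\not\preceq r$. If $u$ is rigid with head symbol $h$, then $h$ must not be a quotation, and $l$ must be a variable or have top symbol $h$.

**Ext.** Suppose $u$ has functional type. With $z$ fresh and $\delta_i=\mathrm{sk}_{P,i}[t,\bar s]$, infer

$$\bot\parallel\Gamma,[z\Leftarrow\lfloor t\rfloor\,\bar\delta],[z\Leftarrow u\,\bar\delta].$$

**Factor.** If $E'\in\Gamma$ is also focused, infer $\bot\parallel\Gamma\sigma$ for $\sigma=\mathrm{mgu}(E,E')$.

The last rule has two conflicts as premises.

**Wake.** Let $E$ be an asleep constraint of an unsolved conflict $K$, whose name is at least that of the focused constraints of $K$. Let $E'$ be a focused constraint of a conflict $K'$. Infer $K\sigma$ for $\sigma=\mathrm{mgu}(E,E')$.

**Example.** The clauses $f\,a\approx c$, $f\,b\approx d$ and $g\,c\not\approx y\,a\lor g\,d\not\approx y\,b$ are used in [1] to show the need for FluidSup. Let $f(a)\succ c$ and $f(b)\succ d$, order the names suitably, and display constraints by their readings. Two ERes steps give

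$$\bot\parallel g(c)\Leftarrow y\,a,\ \ g(d)\Leftarrow y\,b.$$

Bind and Decompose reduce the constraints to $c\Leftarrow y'a$ and $d\Leftarrow y'b$. Narrow and ERes replace the first by $f(a)\Leftarrow y'a$. Bind and Decompose solve this with $y'=f$, leaving $d\Leftarrow f\,b$. Narrow, ERes and Decompose then remove the last constraint.

### 3.3 Redundancy and fairness

A *closure* $K\cdot\theta$ is a clause $K=(C\parallel\Gamma)$ with a grounding substitution $\theta$. Its *ground clause* is $C\theta$.

A *test* is a pair $(A,R)$. Here $A$ is a set of ground constraints, and $R\subseteq{\succ}$ is a confluent ground rewrite system whose rules have base sort. An equation is true in $R$ if its sides have the same normal form. The closure $K\cdot\theta$ is a *counterexample* for $(A,R)$ if:

- $\Gamma\theta\subseteq A$;
- $C\theta$ is false in $R$;
- it is *reduced*: for each literal $L$ of $C$ and variable $x$ of $L$, no rule $l\to r$ of $R$ with $(l\approx r)\prec L\theta$ reduces $x\theta$.

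Fix a well-founded order $\sqsubset$ on constrained clauses, used to justify subsumption. Compare closures first by their ground clauses and then by $\sqsubset$.

A clause that is not a conflict is *redundant* in a set $M$ if, for every test, each of its counterexamples is larger than some counterexample from $M$. Conflicts are never redundant.

Consider a first-order inference with unifier $\sigma$, main premise $C\parallel\Gamma$ and conclusion $K'$. It is *redundant* in $M$ if the following holds for every test and every grounding $\theta$ such that the ordering conditions hold for $\sigma\theta$: if $K'\cdot\theta$ is a counterexample, then $M$ has a counterexample whose ground clause is $\prec C\sigma\theta$.

These definitions contain the usual ones. If an unconstrained clause has an instance false in $R$, normalizing the substitution gives a counterexample that is no larger. Thus entailment by smaller instances of unconstrained clauses implies redundancy.

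A *derivation* from $N$ is a sequence of sets $N_0,N_1,\dots$, where $N_0$ is the translation of $N$. Every clause deleted from $N_i$ must be redundant in $N_{i+1}$. Every added clause must be a consequence of $N_i$ in the sense of Section 4, which includes all conclusions of the rules.

Let $N^\cup=\bigcup_iN_i$. A clause is *persistent* if it belongs to all $N_i$ from some point on. The derivation is *fair* if every inference from persistent clauses either has its conclusion in $N^\cup$, for some choice of names, or is a first-order inference redundant in $N^\cup$.

## 4. Soundness

Extend a Henkin model by giving each Skolem symbol an arbitrary map from parameter values to the domain of its type. This map need not belong to any domain, because parameters contain no bound variables.

Let $\langle t\rangle$ have the value of $t$. Let $h(\bar p;\bar t)$ have the value of $h[\bar p]$ applied to the values of $\bar t$. Let a first-order term $t$ of functional sort have the value of $\lfloor t\rfloor$. Then every first-order symbol denotes a function on the domains, and values commute with substitution.

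Call the extension *separating* if the following holds for every name $P$ of functional type. Whenever $a$ differs from the value of $u_P$ at $\bar x_P=\bar b$, these two functions differ on the tuple of values of the $\mathrm{sk}_{P,i}$ at $(a,\bar b)$.

Distinct functions differ on some tuple. So every Henkin model has a separating extension, constructed stage by stage. *Consequence* means consequence in all separating extensions.

**Lemma 4.** *If a derivation from $N$ contains a solved conflict, then $N$ has no Henkin model.*

*Proof.* The translation of an input clause holds in every extension of a model of that clause. The first-order rules are sound as usual. Bind and Wake form instances, and Factor forms an instance and drops a duplicate constraint.

For Unquote, Decompose and Ext, the constraints of the conclusion imply the corresponding instance of $\Gamma,E$. For Ext this is the separation property. If a valuation falsifies the conclusion of Narrow but satisfies its first premise, then $u=l=r=t$ and $\Gamma$ holds. It therefore falsifies $K$.

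It remains to show that a solved conflict has no model. Choose an element of each base domain. Give each variable of type $\bar\tau\to\iota$ the constant function returning the element chosen for $\iota$, or that element itself if $\bar\tau$ is empty. This valuation satisfies every asleep constraint. ∎

## 5. Completeness

Fix a fair derivation with no solved conflict. In this section, "conflict" means a conflict in $N^\cup$; all of these are persistent. We construct a test $(A,R)$ without counterexamples and extract a Henkin model of $N$ from it.

We use the following standard fact throughout. If $\theta$ unifies two expressions, their idempotent most general unifier $\sigma$ satisfies $\sigma\theta=\theta$. Substitutions are silently extended to fresh variables and to renamed premises.

### 5.1 The set A

Call a ground constraint *demanded* if it is an instance of a focused constraint of a conflict. Well-order the ground constraints, comparing their names first.

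Put every undemanded constraint into $A$. Decide the demanded constraints in increasing order. A demanded $e$ is left out of $A$ exactly when some conflict has a ground instance whose constraint set $G$ satisfies

$$e\in G,\quad\text{and each other demanded member of }G\text{ is smaller than }e\text{ and in }A.\tag{1}$$

**Lemma 5.** *No conflict has a ground instance with all its constraints in $A$.*

*Proof.* The conflict is unsolved, so the instance contains a demanded constraint. By (1), the largest one would have been left out of $A$. ∎

The next lemma is the central step. It shows that every excluded constraint is exposed to the conflict rules.

**Lemma 6.** *Let $e\notin A$. There is a closure $(\bot\parallel\Gamma,E)\cdot\theta$ of a conflict such that:*

*(a) $E\theta=e$, $\Gamma\theta\subseteq A$, and $E$ is focused.*

*(b) Suppose $e$ has base type and reads $v\Leftarrow h[\bar p]\,\bar u$, where $h$ is a quotation or the top symbol of $v$. Then the right side of the reading of $E$ is rigid.*

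We call this closure a *witness* for $e$.

*Proof.* Fix $G$ as in (1). Among the closures of conflicts whose ground constraint set is $G$, consider those with the fewest constraints. Among these, choose $K\cdot\theta$ so that $K$ has the most occurrences of function symbols. The maximum exists because $G$ is finite and the number of constraints is fixed.

Let $E$ be any constraint of $K$ with $E\theta=e$. The instance of a focused constraint of $K$ is demanded, so it is at most $e$. Hence the name of $E$ is at least that of the focused constraints.

Suppose $E$ is asleep. As $e$ is demanded, it is also an instance of a focused constraint $E'$ of some conflict. So Wake yields a conflict $K\sigma$ with $K\sigma\theta=K\theta$. The constraint $E\sigma=E'\sigma$ is awake. Therefore $\sigma$ maps some variable of $E$ to a nonvariable term, and $K\sigma$ has more symbol occurrences than $K$. This contradicts the choice of $K$.

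Thus $E$ is awake, and hence focused. A second constraint with instance $e$ would be focused too. Factor would then give a closure with constraint set $G$ and fewer constraints. So all the other constraints have instances in $G\setminus\{e\}\subseteq A$. This proves (a).

For (b), suppose $E$ reads $t\Leftarrow y\,\bar w$ with $y:\tau$. As $E$ is awake, $t$ has the same top symbol as $v$. Since $(y\,\bar w)\theta$ has head symbol $h$, the top symbol of $y\theta$ is either a projection or $h_\tau$. In each case Bind can choose this symbol. Its conclusion has the ground instance $K\theta$ and more symbol occurrences than $K$, again a contradiction. ∎

### 5.2 The system R

Well-order the closures of persistent clauses, refining the order of their ground clauses. Let $R_\kappa$ consist of the rules produced by closures before $\kappa$. The closure $\kappa=(D'\lor l\approx r\parallel\Delta)\cdot\theta$ *produces* $l\theta\to r\theta$ if:

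1. it is a counterexample for $(A,R_\kappa)$ and has no selected literal;
2. $l\theta\succ r\theta$, and $(l\approx r)\theta$ is strictly maximal;
3. $l\theta$ is irreducible by $R_\kappa$;
4. $D'\theta$ is false in $R_\kappa\cup\{l\theta\to r\theta\}$.

Let $R$ be the set of all produced rules. By conditions 2 and 3, later rules have strictly larger left sides, and no two rules overlap. So $R$ and all $R_\kappa$ are confluent and terminating.

Later rules apply neither to the terms of a productive closure nor to their reducts. Hence $D'\theta$ is false in $R$, and the productive closure is reduced for $R$.

From now on, "irreducible" and the normal form $t{\downarrow}$ refer to $R$. We record one observation.

> **(∗)** In a reduced closure, let $x$ occur in a literal $L$. If $L$ is negative, or if $x\theta$ is smaller than the larger side of $L\theta$, then $x\theta$ is irreducible.

Indeed, a rule reducing $x\theta$ has left side $\preceq x\theta$, so its equation is smaller than $L\theta$. In particular, the variables of $r$ in a productive closure have irreducible instances.

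**Lemma 7.** *No clause of $N^\cup$ has a counterexample for $(A,R)$.*

*Proof.* Suppose $\kappa=(C\parallel\Gamma)\cdot\theta$ is a minimal counterexample. Its clause is never redundant, so it is persistent. By Lemma 5, $C$ is not empty. We find a first-order inference with this main premise whose conclusion, under $\theta$, is false and smaller than $C\theta$.

*Case 1: a negative literal $s\not\approx t$ is selected, or nothing is selected and such a literal is maximal under $\theta$.* Then $s\theta{\downarrow}=t\theta{\downarrow}$. If $s\theta=t\theta$, use ERes. Otherwise assume $s\theta\succ t\theta$. Then $s\theta$ is reducible, and by (∗) the redex is at a nonvariable position of $s$. Use Sup with the closure that produced the rule.

In the remaining cases nothing is selected, and a positive literal $s\approx t$ is maximal under $\theta$. As it is false, we may assume $s\theta\succ t\theta$.

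*Case 2: another literal $s'\approx t'$ has $s'\theta=s\theta$ and $t'\theta{\downarrow}=t\theta{\downarrow}$.* Then $t'\theta\preceq t\theta\prec s\theta$. Use EFact.

If Case 2 does not apply, $(s\approx t)\theta$ is strictly maximal.

*Case 3: Case 2 does not apply, and a rule of $R_\kappa$ reduces $s\theta$.* The rule comes from an earlier closure, so its equation is $\preceq(s\approx t)\theta$. It is true in $R$, so it is strictly smaller. Since $\kappa$ is reduced, the redex is at a nonvariable position of $s$. Use Sup.

*Case 4: none of the above.* The sides of negative literals of $C\theta$ are smaller than $s\theta$. Rules outside $R_\kappa$ have left sides $\succeq s\theta$. Hence $C\theta$ is false in $R_\kappa$. Adding $s\theta\to t\theta$ to $R_\kappa$ can make another literal true only if that literal is as in Case 2. So $\kappa$ produces $s\theta\to t\theta$, contradicting the falsity of $C\theta$ in $R$.

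In Cases 1–3 the ordering conditions hold under $\theta$, and hence under the most general unifier. For Sup, all literals of the productive premise are smaller than the rewritten literal, and its side literals are false. So in every case the ground conclusion is false and smaller than $C\theta$. Its constraints are inherited and lie in $A$.

The conclusion is also reduced. Inherited literals retain this property, and by (∗) all variables of the new literal have irreducible instances. Applying the unifier $\sigma$ preserves the property: if $x'$ occurs in $x\sigma$, then $x'\theta$ is a subterm of $x\theta$.

So the conclusion is a smaller counterexample. By fairness, it is in $N^\cup$ or the inference is redundant. Both alternatives contradict minimality. ∎

### 5.3 Closure properties of A

Call a ground constraint $v\Leftarrow P(\bar s)$ *regular* if the terms $\bar s$ are irreducible. For a ground first-order term $v$ and a closed λ-term $u$, define

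$$v\lhd u\quad\iff\quad\text{every regular unmarked constraint reading }v\Leftarrow u\text{ is in }A.$$

Call a closed λ-term *clean* if the heads in its normal form have irreducible parameters.

Suppose $E=(t\Leftarrow P(\bar s))$ reads $t\Leftarrow u$ and $E\theta$ is regular. Every variable of $u$ occurs in $\bar s$ and so has an irreducible instance. Hence new constraints for $u$ or its arguments are regular under $\theta$.

**Lemma 8.**

*(a) If $v$ is irreducible and has base sort, then $v\lhd\langle v\rangle$.*

*(b) Let $h[\bar p]$ be a clean head that is not a quotation, and let $h[\bar p]\,\bar u$ have base type. If each $v_j$ is irreducible and $v_j\lhd u_j$, then*

$$h(\bar p;\bar v){\downarrow}\ \lhd\ h[\bar p]\,\bar u.$$

*(c) Let $c$ be irreducible of functional sort $\bar\tau\to\iota$, and let $u$ be closed of that type. Suppose that for all clean Skolem heads $\delta_i:\tau_i$ there is a $w$ with $w\lhd\lfloor c\rfloor\,\bar\delta$ and $w\lhd u\,\bar\delta$. Then $c\lhd u$.*

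*Proof.* In each part, suppose a regular constraint $e$ with the reading in question is not in $A$. Take a witness $(\bot\parallel\Gamma,E)\cdot\theta$, where $E=(t\Leftarrow P(\bar s))$ reads $t\Leftarrow u'$.

(a) By Lemma 6(b), $u'=\langle t'\rangle$ with $t'\theta=v=t\theta$. Unquote yields a conflict whose constraints under $\theta$ are $\Gamma\theta\subseteq A$. This contradicts Lemma 5.

(b) We first prove:

$$\text{every regular constraint reading }h(\bar p;\bar v)\Leftarrow h[\bar p]\,\bar u\text{ is in }A,\text{ marked or not.}\tag{2}$$

For a witness against (2), Lemma 6(b) gives $u'=h[\bar p']\,\bar u'$ with $\bar p'\theta=\bar p$ and $\bar u'\theta=\bar u$. Extend $\theta$ by $\bar z\mapsto\bar v$. It then unifies $t$ and $h(\bar p';\bar z)$, so Decompose applies. Under $\theta$, the new constraints are regular and unmarked, and read $v_j\Leftarrow u_j$. They lie in $A$, contradicting Lemma 5.

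If $h(\bar p;\bar v)$ is irreducible, (2) proves (b). Otherwise it is the left side of a rule of $R$, because its arguments are irreducible. Let $(D'\lor l\approx r\parallel\Delta)\cdot\theta$ produce that rule.

Now take a witness for an unmarked regular $e\notin A$ reading $r\theta{\downarrow}\Leftarrow h[\bar p]\,\bar u$. The side conditions of Narrow hold, so $N^\cup$ contains

$$D'\lor r\not\approx t\parallel\Delta,\Gamma,[l\Leftarrow u']^\circ.$$

Under $\theta$, all its constraints lie in $A$, the last one by (2). Its ground clause is false, since $D'\theta$ is false and $t\theta=r\theta{\downarrow}$. The closure is reduced: $D'$ is inherited, (∗) covers the variables of $r$, and $t\theta$ is irreducible. This contradicts Lemma 7.

(c) Apply Ext to the witness. The terms $t\theta=c$ and $\bar s\theta$ are irreducible. So the heads $\delta_i=\mathrm{sk}_{P,i}[c,\bar s\theta]$ are clean, and both new constraints are regular under $\theta$. Map $z$ to the term $w$ supplied by the hypothesis. Both new constraints then lie in $A$, contradicting Lemma 5. ∎

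### 5.4 The Henkin model

A λ-term may be related by $\lhd$ to several values, so $\lhd$ does not itself define an evaluation. We use it to define possible values.

By induction on types, define domains $D_\tau$ and a relation $u\Vdash a$ between clean terms and elements.

- $D_\iota$ is the set of irreducible ground terms of sort $\iota$. Here $u\Vdash v$ means $v\lhd u$.
- For a function $\varphi:D_\sigma\to D_\tau$, let $u\Vdash\varphi$ mean that $w\Vdash a$ implies $u\,w\Vdash\varphi(a)$. Let $D_{\sigma\to\tau}$ consist of the $\varphi$ such that $u\Vdash\varphi$ for some clean $u$.

For each element $a$, choose an irreducible ground first-order term $a^*$ with

$$\lfloor a^*\rfloor\Vdash a.\tag{3}$$

At base types take $a^*=a$, using Lemma 8(a). At functional types, apply Lemma 3 to a clean $u\Vdash a$. The resulting term is irreducible because $u$ is clean and all rules have base sort.

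For a clean head $H=h[\bar p]:\bar\tau\to\iota$ that is not a quotation, define

$$I(H)(a_1)\cdots(a_n)=h(\bar p;a_1^*,\dots,a_n^*){\downarrow}.$$

**Lemma 9.** *For every type $\tau$:*

*(a) If $u\Vdash a$ at type $\tau$, then $a^*\lhd u$.*

*(b) If $H:\tau$ is a clean head that is not a quotation, then $I(H)\in D_\tau$ and $H\Vdash I(H)$.*

*Proof.* We use simultaneous induction on $\tau=\tau_1\to\dots\to\tau_n\to\iota$.

(a) For $n=0$ this is the definition. Otherwise let $\delta_i:\tau_i$ be clean Skolem heads. By (b) at the types $\tau_i$, we have $\delta_i\Vdash I(\delta_i)$. Put $w=a(I(\delta_1))\cdots(I(\delta_n))$. From $u\Vdash a$ and (3) we get $w\lhd u\,\bar\delta$ and $w\lhd\lfloor a^*\rfloor\,\bar\delta$. Apply Lemma 8(c).

(b) Suppose $u_i\Vdash a_i$ for all $i$. By (a) at the types $\tau_i$, we have $a_i^*\lhd u_i$. Lemma 8(b) gives

$$H\,u_1\cdots u_n\Vdash I(H)(a_1)\cdots(a_n).$$

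By (3), every element has a term related to it. Downward induction on $k$ therefore shows that $I(H)(a_1)\cdots(a_k)$ lies in its domain and is related to $H\,u_1\cdots u_k$. The case $k=0$ is the claim. ∎

**Lemma 10.** *The domains $D_\tau$ and the restriction of $I$ to $\Sigma$ form a Henkin model. Let $\xi$ be a valuation, and let $\gamma$ map variables to clean terms with $\gamma(x)\Vdash\xi(x)$. Then $s\gamma\Vdash[\![s]\!]_\xi$ for every $\Sigma$-term $s$.*

*Proof.* We show by induction on a representative of $s$ that its value exists and satisfies the stated relation. Variables are immediate, constants follow from Lemma 9(b), and applications follow from the definition of $\Vdash$.

Let $s=\lambda x.s'$. If $w\Vdash a$, the induction hypothesis gives

$$(s\gamma)\,w=s'\gamma[x\mapsto w]\ \Vdash\ [\![s']\!]_{\xi[x\mapsto a]}.$$

Every $a$ has such a $w$ by (3). So the function $a\mapsto[\![s']\!]_{\xi[x\mapsto a]}$ is well defined and is related to $s\gamma$. It therefore lies in its domain.

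By (3), every valuation has a suitable $\gamma$. Base domains are nonempty, and functional domains contain the constant functions. ∎

**Proof of Theorem 1.** Lemma 4 gives one direction. For the other, we show that this model satisfies $N$.

Suppose a valuation $\xi$ falsifies an input clause, taken after step 1 of the translation. Let $C\parallel\Gamma$ be its translation. Define $x\theta=\xi(x)^*$ for the original variables. For each constraint $[z\Leftarrow s]$, define $z\theta=([\![s]\!]_\xi)^*$. This is consistent for the pairs of constraints from step 2, because their disequations are false under $\xi$.

All values of $\theta$ are irreducible. So the closure is reduced and its constraints are regular.

Put $\gamma(x)=\lfloor\xi(x)^*\rfloor$. Under $\theta$, the constraint $[z\Leftarrow s]$ reads $([\![s]\!]_\xi)^*\Leftarrow s\gamma$. By (3) and Lemmas 10 and 9(a), it lies in $A$. Thus $\Gamma\theta\subseteq A$.

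Finally, induction on skeletons and the definition of $I$ give

$$\hat s\theta{\downarrow}=([\![s]\!]_\xi)^*.$$

At base types the right side is $[\![s]\!]_\xi$, so $C\theta$ is false in $R$. Hence $(C\parallel\Gamma)\cdot\theta$ is a counterexample, contradicting Lemma 7. ∎

## 6. Polymorphism and Booleans

Let $N$ be a clause set in the polymorphic logic of [1], over a countable signature. Let $N'$ consist of its instances under all ground type substitutions. Regard the nonfunctional ground types as base types, and the ground instances of symbols as constants.

A model of $N$ gives a Henkin model of $N'$. Conversely, take a Henkin model of $N'$. After renaming elements, its base domains are disjoint and contain no functions, so $\tau\mapsto D_\tau$ is injective. Take the $D_\tau$ as the universe and interpret each type constructor $\kappa$ by $D_{\bar\tau}\mapsto D_{\kappa(\bar\tau)}$. Type valuations now correspond exactly to ground type substitutions, so we obtain a model of $N$.

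Theorem 1 allows infinite input sets. Applied to $N'$, it therefore covers the polymorphic logic of [1]. Booleans and choice can be added by the axioms in [1, Section 2].

## 7. The selection restriction of λ-superposition is necessary

This section uses the calculus and terminology of [1]. There, a literal containing $y$ as a green subterm may not be selected if an applied occurrence of $y$ is a maximal term of the clause. We recall the other definitions we need.

- Superposition from $t\approx t'$ into a variable $y$ of $C$, with unifier $\sigma$, requires $C\sigma\theta\prec C\{y\mapsto t'\}\sigma\theta$ for some grounding $\theta$. This is part of the *variable condition*.
- A ground clause is redundant if its first-order encoding follows from the encodings of smaller ground instances of the clause set. The encoding turns $g$ and $g\,a$ into the unrelated terms $g_0$ and $g_1(a_0)$.
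- An ArgCong inference or an extensionality-axiom inference is redundant if all ground instances of its conclusion are redundant.

**Proof of Theorem 2.** Take constants $a,b:\iota$ and $f,g:\iota\to\iota$, together with the two polymorphic symbols required in [1]. Use the derived term order of [1, Section 3.6], based on the Knuth–Bendix order with all weights 1. Choose a precedence with $g_1>f_1$, $g_0>f_0$ and $b_0>a_0$. Let the nonstrict order be $\succeq$.

Then $a$ is the least ground term of type $\iota$, and $g\,a\succ f\,a\succ b$. Let $N$ consist of

$$C_1:\ g\approx f,\qquad C_2:\ \underline{y\not\approx f}\lor y\,a\approx b,\qquad C_3:\ f\,a\approx b,\qquad C_4:\ g\,a\not\approx b.$$

Only the underlined literal is selected. This violates the restriction, because $y\,a$ is maximal. The clauses $C_1,C_3,C_4$ are unsatisfiable. We show that $N$ is nevertheless saturated.

Let $B$ be the instance $g\not\approx f\lor g\,a\approx b$ of $C_2$. The encodings of $C_1,B,C_4$ are contradictory, and all terms of these clauses are $\preceq g\,a$. Hence:

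$$\text{every ground clause with a literal side}\succ g\,a\text{ is redundant.}\tag{4}$$

We check each rule.

- **FluidSup.** No eligible literal contains a fluid term or a deeply occurring variable. So there is no inference.
- **EFact.** No clause has two positive literals.
- **Sup.** The only usable equations are $C_1$ and $C_3$, from left to right. Their overlaps with themselves violate the clause-order condition. The only other candidate is from $C_1$ into $y$ in $C_2$. It violates the variable condition, since $B\succ(f\not\approx f\lor f\,a\approx b)$.
- **ERes.** The only conclusion is $C_3$, obtained from $C_2$. It belongs to $N$ and is smaller than the ground premise, so the inference is redundant.
- **ArgCong.** The only conclusion is $g\,x\approx f\,x$. Its instances other than $g\,a\approx f\,a$ are redundant by (4). That remaining instance is larger than $C_1,B,C_3$, and its encoding follows from theirs.
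- **Extensionality axiom.** A ground instance has literal sides $u$ and $u\,(\mathrm{diff}\,u\,v)$. If the η-short normal form of $u$ is a λ-expression, then $u$ has weight at least 3. Otherwise $u\,(\mathrm{diff}\,u\,v)$ has weight at least 3. Since $g\,a$ has weight 2, (4) applies.

Thus $N$ is saturated and unsatisfiable but does not contain $\bot$. The constant sequence $N,N,\dots$ is a fair derivation that never reaches $\bot$. ∎
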